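\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{as}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hb}{\mathbf{H}_\Omega}
\newcommand{\xx}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Jbulk}{J_{\mathrm{bulk}}}
\newcommand{\Jbd}{J_{\mathrm{bd}}}

\title{LQG heat trace and KPZ scaling via Brownian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berestycki and Klein showed that the expected heat trace of Liouville quantum gravity (LQG) in a bounded planar domain has a two-term expansion whose second exponent solves the KPZ equation. We give a short proof of this theorem. The heat trace is the density of the logarithm of the quantum duration of a Brownian loop. After rescaling the loop, its expectation becomes a Gaussian integral, from which both the Weyl constant and the KPZ exponent can be read off. The only moment of Gaussian multiplicative chaos that enters is the first.
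\end{abstract}

\tableofcontents

\section{Introduction and main result}

\subsection{Background}

For a smooth planar domain, the short time expansion of the heat trace begins with an area term and a perimeter term \cite{Kac}. When the boundary is rough, the second term is governed instead by the volume of its inner neighbourhoods \cite{BC}. This paper is about the corresponding expansion in \textbf{Liouville quantum gravity} (LQG).

Fix $\gamma\in(0,2)$ and a bounded domain $\Omega\subset\CC$. Let $h$ be the whole plane Gaussian free field with zero average on the unit circle, and $\mu$ its Liouville area measure. Write $\mathbf p^\Omega_t(x,y)$ for the transition density, with respect to $\mu$, of Liouville Brownian motion \cite{GRV,Ber15} killed outside $\Omega$. The \textbf{LQG heat trace} is
\[
\Hb(t)=\int_\Omega \mathbf p^\Omega_t(x,x)\,\mu(dx).
\]
Its leading order was found by Berestycki and Wong \cite{BW}. For the Dirichlet free field they proved that $t\Hb(t)\to c_\gamma\mu(\Omega)$ in probability, where
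\[
c_\gamma=\frac1{\pi(2-\gamma^2/2)}.
\]
Berestycki and Klein \cite{BK} then identified the exponent of the next term, in expectation. Our purpose is to give a simpler proof of their result.

\subsection{Heat trace result}

Let $\partial^*\Omega$ be a connected component of $\partial\Omega$ with positive diameter, and set
\[
\Omega_\eps=\{z\in\Omega: d(z,\partial\Omega)\le\eps\},\qquad
\Omega^*_\eps=\{z\in\Omega: d(z,\partial^*\Omega)\le\eps\}.
\]
We write $|\cdot|$ for Lebesgue measure and make the same hypothesis as \cite[Assumption 1.1]{BK}.

\begin{as}\label{A}
For some $\xx\in[0,1]$, both $|\Omega_\eps|$ and $|\Omega^*_\eps|$ are $\eps^{2\xx+o(1)}$ as $\eps\to0$.
\end{as}

Let $\Delta\in[0,1]$ solve the \textbf{KPZ equation}
\begin{equation}\label{eq:KPZ}
\xx=\frac{\gamma^2}{4}\Delta^2+\Big(1-\frac{\gamma^2}{4}\Big)\Delta .
\end{equation}

\begin{theo}[{\cite[Theorem 1.2]{BK}}]\label{T}
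Let $\Omega$ be a bounded domain satisfying Assumption \ref{A}. Then, as $t\to0$,
\[
\E[\Hb(t)]=\frac{c_\gamma}{t}\,\E[\mu(\Omega)]-t^{-1+\Delta+o(1)}.
\]
\end{theo}

\begin{rem}
The KPZ equation is misprinted in \cite{BK}, with $\Delta$ and $\Delta^2$ interchanged. The exponent obtained in the proofs there satisfies $\gamma(1-\Delta)=Q-\sqrt{Q^2-4(1-\xx)}$, where $Q=2/\gamma+\gamma/2$. This is the solution of the usual equation \eqref{eq:KPZ}.
\end{rem}

The proof in \cite{BK} goes through the expected heat content, which requires a lognormal lower tail for exit times. It also bounds all moments of the heat kernel, compares the field with a quantum cone, and takes the value of $c_\gamma$ from \cite{BW}. None of these steps is needed below. They do give further results, on the heat content and on the limit law of the heat kernel, which we do not reprove.

\subsection{The loop representation and its connection to KPZ}

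Here is an informal outline. Give each Brownian loop $\ell$ in $\Omega$ its quantum duration $L(\ell)$. Under the Brownian loop measure, $\log L$ has density $\Hb(t)$ at the point $\log t$. Shrinking a loop by a factor $e^{-s}$ adds an independent Gaussian variable to $\log L$, and multiplies $\E[L^q]$ by $e^{-\xi(q)s}$, where
\[
\xi(q)=\gamma Qq-\frac{\gamma^2}{2}q^2 .
\]
Consequently, a family of loops with mass of order $e^{ds}$ at scale $e^{-s}$ contributes about $t^{-q}$ to the density, where $\xi(q)=d$.

For all loops rooted in $\Omega$ we have $d=2$, so $q=1$: this is the Weyl term. For those which hit the boundary, and so must be subtracted, we have $d=2-2\xx$, so $q=1-\Delta$. In both cases $q\le1$, and this is why a first moment is enough. The Gaussian shift also makes the density explicit, so there is no Tauberian step.

\paragraph{Earlier work.} The subtraction of a boundary term from a bulk term goes back to Kac \cite{Kac}, and is the \emph{in-out} decomposition of \cite{BK}. The loop measure is due to Lawler and Werner \cite{LW}, and was used to study heat traces and determinants of smooth metrics in \cite{APPS}. Our loop formula is an instance of the invariance of loop measures under time change (see \cite{LR}), and we derive it from a moment identity of Le Jan, Marcus and Rosen \cite{LMR}. It is a relative of the bridge decomposition of Rhodes and Vargas \cite{RV14}, on which \cite{BW,BK} rely. Deriving KPZ from a drifted Brownian motion, or from exact scaling, is the method of \cite{DS,RV11}; for derivations through the heat kernel see \cite{DB,BGRV}. Drifted Brownian motion also underlies the value of $c_\gamma$ in \cite{BW}. The simplification here comes from applying the scaling to whole loops, instead of to the heat kernel at a $\mu$-typical point.

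\subsection{Organisation of the paper}

\begin{itemize}
\item Section \ref{S:prelim} fixes notation and lists the standard facts we use.
\item Section \ref{S:loops} expresses $\E[\Hb(t)]$ as a Gaussian integral, and Section \ref{S:asym} estimates that integral. These two sections are a complete proof when $\Omega\subset B_{1/2}(0)$, the setting in which the argument of \cite{BK} is carried out.
\item Outside the unit disc the normalisation of $h$ breaks exact scaling. Section \ref{S:general} shows that the resulting error is negligible, which covers every bounded domain.
\end{itemize}

\subsection{Preliminaries and notations}\label{S:prelim}

\paragraph{The field.} Put $a(z)=\log^+|z|$. The field $h$ is centred Gaussian, with covariance
\begin{equation}\label{eq:G}
G(z,z')=-\log|z-z'|+a(z)+a(z'),
\end{equation}
and $h_\eps$ denotes its circle average at radius $\eps$. If $f$ is Lipschitz with compact support, the Dirichlet pairing $(h,f)_\nabla$ is a centred Gaussian variable with variance $\|f\|_\nabla^2=\frac1{2\pi}\int|\nabla f|^2$. Its covariance with $h(z)$ is $f(z)-\bar f$, where $\bar f$ is the mean of $f$ on the unit circle.

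\paragraph{Liouville Brownian motion.} Let $B$ be a standard planar Brownian motion, independent of $h$, with law $P_x$ when started at $x$. Let $\tau_\Omega$ be its exit time from $\Omega$, let $p^\Omega_u$ be its killed transition density, and let $g_\Omega=\int_0^\infty p_u^\Omega\,du$. The area measure and the quantum clock are
\[
\mu(dz)=\lim_{\eps\to0}\eps^{\gamma^2/2}e^{\gamma h_\eps(z)}dz,\qquad
\nu(u)=\lim_{\eps\to0}\eps^{\gamma^2/2}\int_0^u e^{\gamma h_\eps(B_{u'})}du',
\]
and Liouville Brownian motion is $B\circ\nu^{-1}$. We use three facts from the construction of these objects.

\begin{enumerate}
\item[(F1)] \emph{First moment} \cite[Theorem 1.1]{Ber17}. Let $\sigma$ be Lebesgue measure on a bounded set, or the occupation measure of a fixed typical Brownian path or loop. Then $\eps^{\gamma^2/2}\int e^{\gamma h_\eps}d\sigma$ converges in $L^1(\PP)$, and the limit has mean $\int e^{\gamma^2a}d\sigma$. In particular $\E[\mu(\Omega)]=\int_\Omega e^{\gamma^2a(x)}dx$.

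\item[(F2)] \emph{Revuz formula} \cite[Theorem 2.7]{GRV}, \cite[Propositions 2.4, 2.5 and B.1]{AK}. Almost surely, $\nu$ is a strictly increasing continuous additive functional of $B$, and for all $x\in\Omega$ and Borel $\phi\ge0$,
\[
E_x\int_0^{\tau_\Omega}\phi(u,B_u)\,d\nu(u)=\int_0^\infty\!\!\int_\Omega \phi(u,z)\,p_u^\Omega(x,z)\,\mu(dz)\,du .
\]

\item[(F3)] \emph{Trace formula} \cite[Section 5.1]{AK}; see also \cite[Section 2]{Ber25}. Almost surely, the operator on $L^2(\Omega,\mu)$ with kernel $g_\Omega$ is Hilbert--Schmidt, with positive eigenvalues $\lambda_1^{-1}\ge\lambda_2^{-1}\ge\cdots$, and $\Hb(t)=\sum_k e^{-\lambda_kt}$.
\end{enumerate}

In \cite{GRV,AK} the field is the massive free field. On a bounded set its law is equivalent to that of $h$ plus a random constant, so these almost sure statements hold for $h$ as well.

\paragraph{Exponents.} On $[0,1]$ we have $\xi'\ge\xi'(1)=2-\gamma^2/2>0$. A direct computation, using \eqref{eq:KPZ}, gives
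\begin{equation}\label{eq:xi}
\xi(1)=2,\qquad \xi(1-\Delta)=2-2\xx .
\end{equation}
For small $\eps$, every horizontal line passing close to a fixed point of $\Omega$ meets $\Omega_\eps$ in length at least $\eps$. Hence $|\Omega_\eps|\ge c\eps$, and so $\xx\le1/2$. Since \eqref{eq:KPZ} implies $\Delta^2\le\xx$, we get
\begin{equation}\label{eq:quarter}
1-\Delta\ge1-1/\sqrt2>1/4 .
\end{equation}

\paragraph{Other notations.} We write $B_r(x)$ for Euclidean discs and $\D=B_1(0)$. Constants $c,C>0$ may depend on $\gamma$, $\Omega$ and fixed exponents, but not on $t$ or on the loop. Finally,
\[
\ph_v(w)=(2\pi\gamma^2v)^{-1/2}\,e^{-w^2/(2\gamma^2v)}
\]
is the density of $\gamma N$ when $N$ is a centred Gaussian variable of variance $v$.

\section{The heat trace as a density}\label{S:loops}

We first prove an identity for a fixed realisation of the field, and then average it by scaling.

\subsection{The loop formula}

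Let $W_x^u$ be the law of the Brownian bridge from $x$ to $x$ of duration $u$. The rooted \textbf{Brownian loop measure} is
\[
\Lambda=\int_\CC dx\int_0^\infty\frac{du}{2\pi u^2}\,W_x^u ,
\]
and $\Lambda_\Omega$ is its restriction to loops contained in $\Omega$. For a loop $\ell$ of duration $T(\ell)$, define its \textbf{quantum duration}
\[
L(\ell)=L^h(\ell)=\lim_{\eps\to0}\eps^{\gamma^2/2}\int_0^{T(\ell)}e^{\gamma h_\eps(\ell(u))}du\in(0,\infty).
\]

\begin{prop}\label{P:loop}
Almost surely, the image of $\Lambda_\Omega$ under $L$ is $\Hb(t)\,dt/t$.
\end{prop}

\begin{proof}
We compare the moments of order $n\ge2$. Those of $L$ are computed as in \cite[Lemma 2.1]{LMR}, and we recall how. Up to any time $u'<u$, the measure $(2\pi u)^{-1}W_x^u$ restricted to loops in $\Omega$ is $P_x$ weighted by $\one_{\{u'<\tau_\Omega\}}p^\Omega_{u-u'}(B_{u'},x)$. Write $L^n$ as $n!$ times the integral of $d\nu(u_1)\cdots d\nu(u_n)$ over ordered times. Applying the Markov property and (F2) $n$ times, we get
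\begin{multline*}
\int L^n\,d\Lambda_\Omega=n!\int_{0<u_1<\dots<u_n<u}\frac{du_1\cdots du_n\,du}{u}\int_{\Omega^n}\mu^{\otimes n}(dz)\\
\times\int_\Omega p^\Omega_{u_1}(x,z_1)\,p^\Omega_{u_2-u_1}(z_1,z_2)\cdots p^\Omega_{u-u_n}(z_n,x)\,dx .
\end{multline*}
Set $w_i=u_{i+1}-u_i$ for $i<n$, set $w_n=u-u_n+u_1$, and let $z_{n+1}=z_1$. Integrating over $x$, and then over $u_1\in(0,w_n)$, leaves
\[
n!\int_{(0,\infty)^n}\frac{w_n\,dw}{w_1+\dots+w_n}\int_{\Omega^n}\prod_{i=1}^np^\Omega_{w_i}(z_i,z_{i+1})\,\mu^{\otimes n}(dz).
\]
By cyclic symmetry we may replace $w_n/(w_1+\dots+w_n)$ by $1/n$. Hence, by (F3),
\[
\int L^n\,d\Lambda_\Omega=(n-1)!\int_{\Omega^n}\prod_{i=1}^ng_\Omega(z_i,z_{i+1})\,\mu^{\otimes n}(dz)
=(n-1)!\sum_k\lambda_k^{-n}=\int_0^\infty t^n\,\Hb(t)\frac{dt}t .
\]
After multiplication by $t^2$, the two measures in the statement are therefore finite and have the same moments. The $n$th of these is at most $(n+1)!\,\lambda_1^{-n}\sum_k\lambda_k^{-2}$. So both have an exponential moment, and they coincide.
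\end{proof}

\subsection{Scaling}

Describe a loop by its root $x$, its radius $r=e^{-s}=\max_u|\ell(u)-x|$, and its shape $\omega$. Here $\omega$ is a loop of radius one rooted at $0$, and $\ell(u)=x+r\omega(u/r^2)$. We abbreviate this to $\ell=x+r\omega$. Throughout, $r$ and $s$ are related by $r=e^{-s}$.

Let $\rho$ be the radius of a sample of $W_0^1$. By Brownian scaling, the loop of duration $u$ has radius $r=\rho\sqrt u$, and $du/(2\pi u^2)=\rho^2dr/(\pi r^3)$. Therefore
\begin{equation}\label{eq:coords}
\Lambda(d\ell)=e^{2s}\,ds\,dx\,m(d\omega),
\end{equation}
where $m$ is the law of the shape under $W_0^1$, weighted by $\rho^2/\pi$. The measure $m$ is finite and invariant under $\omega\mapsto-\omega$. As $T(\omega)=\rho^{-2}$, we have $\int T\,dm=1/\pi$.

We write $\langle\,\cdot\,\rangle=\int\E[\,\cdot\,]\,m(d\omega)$, and from now on $L$ without an argument means $L(\omega)$. Since $\omega$ lies in $\overline\D$, where $a=0$, (F1) gives $\E[L]=T(\omega)$. Thus
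\begin{equation}\label{eq:mean}
\langle L\rangle=1/\pi,\qquad\text{and hence}\qquad\langle L^q\rangle<\infty\quad(0\le q\le1).
\end{equation}
A change of variables in the definition of $L$, with $\gamma Q=2+\gamma^2/2$, gives
\begin{equation}\label{eq:change}
L^h(x+r\omega)=e^{-\gamma Qs}\,L^{h(x+r\,\cdot)}(\omega).
\end{equation}
The loop $\omega$ spends zero time on the unit circle, so the right hand side depends only on the restriction of $h(x+r\,\cdot)$ to $\D$.

We can now introduce the Gaussian integral on which the proof rests. Let
\begin{gather}
k_{x,s}(t)=\ph_{s+2a(x)}\big(\log(t/L)+\gamma Qs\big),\notag\\
J(t)=\int_0^\infty e^{2s}\int_\Omega\big\langle\one_{\{x+r\omega\subset\Omega\}}\,k_{x,s}(t)\big\rangle\,dx\,ds.\label{eq:J}
\end{gather}

\begin{prop}\label{P:exact}
If $\Omega\subset B_{1/2}(0)$, then $\E[\Hb(t)]=J(t)$ for almost every $t>0$.
\end{prop}

\begin{proof}
Let $x+r\omega$ be a loop in $\Omega$. Then $r<1$, so $s>0$. By \eqref{eq:G}, on the set $\D\cap r^{-1}(\Omega-x)$ the field $h(x+r\,\cdot)$ has covariance $-\log|z-z'|+s$. It therefore has the same law there as $h+N$, where $N$ is an independent centred Gaussian variable of variance $s$. By \eqref{eq:change},
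\[
\log L(x+r\omega)\overset{d}{=}\log L-\gamma Qs+\gamma N .
\]
Since $a(x)=0$, this variable has density $\E[k_{x,s}(t)]$ at $\log t$. Integrate against \eqref{eq:coords} and apply Proposition \ref{P:loop}.
\end{proof}

For other domains the identity holds up to a small error. We defer the proof to Section \ref{S:general}.

\begin{prop}\label{P:general}
Let $\Omega$ be any bounded domain satisfying Assumption \ref{A}. Then there is $p\in(0,1-\Delta)$ such that $\E[\Hb(t)]=J(t)+O(t^{-p})$ as $t\to0$.
\end{prop}

\section{Heat trace asymptotics}\label{S:asym}

Write $J=\Jbulk-\Jbd$. The \textbf{bulk} term $\Jbulk$ is \eqref{eq:J} without the indicator, and the \textbf{boundary} term $\Jbd$ is \eqref{eq:J} with the indicator of $\{x+r\omega\not\subset\Omega\}$. Both are estimated by completing the square: for all real $q$,
\begin{equation}\label{eq:square}
\ph_v(w)=e^{-qw+\gamma^2q^2v/2}\,\ph_v(w-\gamma^2qv).
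\end{equation}
With $v=s+2a(x)$ this becomes
\begin{equation}\label{eq:tilt}
k_{x,s}(t)=(L/t)^q\,e^{-\xi(q)s+\gamma^2q^2a(x)}\,\ph_v\big(\log(t/L)-2\gamma Qa(x)+\xi'(q)v\big).
\end{equation}
Note that $a$ is nonnegative and bounded on $\Omega$.

\subsection{Bulk term}

\begin{lem}\label{L:bulk}
We have $\Jbulk(t)=c_\gamma\E[\mu(\Omega)]/t+O(1)$, uniformly in $t>0$.
\end{lem}

\begin{proof}
Recall the Green function of one-dimensional Brownian motion with drift: for $b>0$,
\begin{equation}\label{eq:green}
\int_0^\infty\ph_v(w+bv)\,dv=\frac1b\min\big(1,e^{-2bw/\gamma^2}\big).
\end{equation}
Extend the integral over $s>0$ to $s>-2a(x)$, that is, to $v>0$. This costs $O(1)$, because $k_{x,s}\le Cv^{-1/2}$. Now apply \eqref{eq:tilt} with $q=1$, and \eqref{eq:green} with $b=\xi'(1)$ and $w=\log(t/L)-2\gamma Qa(x)$. Since $\xi(1)=2$,
\[
\int_{-2a(x)}^\infty e^{2s}k_{x,s}(t)\,ds=\frac{e^{\gamma^2a(x)}}{b}\,\frac Lt\,\min\big(1,e^{-2bw/\gamma^2}\big).
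\]
If $L\ge t$, then $w\le0$ and the minimum equals $1$. If $L<t$, replacing the minimum by $1$ changes the expression by at most $C$. As $m$ is finite,
\[
\Jbulk(t)=\frac{\langle L\rangle}{bt}\int_\Omega e^{\gamma^2a(x)}dx+O(1).
\]
The integral is $\E[\mu(\Omega)]$ by (F1), and $\langle L\rangle/b=c_\gamma$ by \eqref{eq:mean}.
\end{proof}

\subsection{Boundary term}

\begin{lem}\label{L:bd}
As $t\to0$, $\Jbd(t)=t^{-1+\Delta+o(1)}$.
\end{lem}

\begin{proof}[Proof of the upper bound]
If $\Delta=0$, use $\Jbd\le\Jbulk$ and Lemma \ref{L:bulk}. Otherwise fix $q\in(1-\Delta,1)$. A loop of radius $r$ rooted at $x\in\Omega$ can leave $\Omega$ only if $x\in\Omega_r$. Using \eqref{eq:tilt} and $\ph_v\le Cs^{-1/2}$,
\[
\Jbd(t)\le Ct^{-q}\langle L^q\rangle\int_0^\infty e^{(2-\xi(q))s}\,|\Omega_{e^{-s}}|\,\frac{ds}{\sqrt s}.
\]
The integral converges by Assumption \ref{A}, because $\xi(q)>2-2\xx$. Since $q$ can be taken arbitrarily close to $1-\Delta$, the upper bound follows.
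\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\mathcal A$ be the set of shapes whose range contains a closed curve surrounding $\overline{B}_{1/4}(0)$. A Brownian loop has positive probability of following closely a path which goes around an annulus and crosses itself, so $m(\mathcal A)>0$. Fix $K$ so large that
\[
\mathcal E=\{\omega\in\mathcal A,\ |\log L|\le K\}
\]
has positive mass under $m\otimes\PP$.

Suppose that $2r<\operatorname{diam}\partial^*\Omega$ and $x\in\Omega^*_{r/4}$. The connected set $\partial^*\Omega$ meets both $\overline{B}_{r/4}(x)$ and the complement of $\overline{B}_r(x)$. Hence it meets $x+r\omega$ for every $\omega\in\mathcal A$, and such a loop is not contained in $\Omega$.

Take $q=1-\Delta$ and $s_t=\log(1/t)/\xi'(q)$. On $\mathcal E$, and for $s\in[s_t,s_t+\sqrt{s_t}]$, the argument of $\ph_v$ in \eqref{eq:tilt} is $\xi'(q)(s-s_t)+O(1)=O(\sqrt{s_t})$, while $v\sim s_t$. That factor is therefore at least $c/\sqrt{s_t}$. Since $2-\xi(q)=2\xx$, for small $t$ we get
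\begin{equation}\label{eq:lower}
\Jbd(t)\ge\frac{c\,t^{-q}}{\sqrt{s_t}}\int_{s_t}^{s_t+\sqrt{s_t}}e^{2\xx s}\,|\Omega^*_{e^{-s}/4}|\,ds .
\end{equation}
By Assumption \ref{A} the integrand is $t^{o(1)}$, uniformly on this interval.
\end{proof}

\subsection{Proof of Theorem \ref{T}}

Since $\Delta<1$, Lemmas \ref{L:bulk} and \ref{L:bd} give
\[
J(t)=\frac{c_\gamma}t\,\E[\mu(\Omega)]-t^{-1+\Delta+o(1)}.
\]
If $\Omega\subset B_{1/2}(0)$, Proposition \ref{P:exact} then shows that, for each $\eps>0$ and almost every small $t$,
\[
t^{-1+\Delta+\eps}\le\frac{c_\gamma}t\,\E[\mu(\Omega)]-\E[\Hb(t)]\le t^{-1+\Delta-\eps}.
\]
As $\E[\Hb(t)]$ is monotone in $t$, these bounds hold for every small $t$. For a general domain we use Proposition \ref{P:general} instead. Its error $O(t^{-p})$ is negligible because $p<1-\Delta$. \qed

\begin{rem}
Suppose that $\Omega\subset B_{1/2}(0)$, and that $|\Omega_\eps|$ and $|\Omega^*_\eps|$ are both comparable to $\eps^{2\xx}$, as for a smooth domain. Then the second term is comparable to $t^{-1+\Delta}$, with no $o(1)$ in the exponent. The lower bound is \eqref{eq:lower}. For the upper bound, take $q=1-\Delta$ in \eqref{eq:tilt}, where now $a(x)=0$, and integrate over $s$ using \eqref{eq:green}.
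\end{rem}

\section{Domains in general position}\label{S:general}

It remains to prove Proposition \ref{P:general}. For a small loop, the terms $a(z)+a(z')$ in \eqref{eq:G} perturb the scaling at order $r$. When $\xx=1/2$ this is as large as the boundary effect, but it cancels between the shapes $\omega$ and $-\omega$. Large loops have finite total mass, and the smoothness of $\Hb$ turns this into a bound on their density.

By \eqref{eq:xi} and \eqref{eq:quarter}, we can fix $p$ slightly below $1-\Delta$ so that
\begin{equation}\label{eq:p}
1/4<p<1-\Delta,\qquad\xi(p)>1-2\xx\ge0 .
\end{equation}

\subsection{Small loops}

Fix a smooth function $\chi$ supported in $B_2(0)$ and equal to $1$ on $\overline\D$. For $x\in\Omega$ and $s>0$, put $v=s+2a(x)$ as before, and
\[
f_\pm(z)=\chi(z)\big(a(x\pm rz)-a(x)\big),\qquad Z_\pm=(h,f_\pm)_\nabla,\qquad v_\pm=v+2\bar f_\pm-\|f_\pm\|_\nabla^2 .
\]
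Since $a$ is $1$-Lipschitz,
\begin{equation}\label{eq:first}
\operatorname{Var}Z_\pm\le Cr^2,\qquad|v_\pm-v|\le Cr .
\end{equation}
Fix $s_0\ge2$ such that $v_\pm\ge s/2$ whenever $s\ge s_0$. We call a loop \emph{small} if $s\ge s_0$.

For such $s$, let $N_\pm$ be a centred Gaussian variable of variance $v_\pm$, independent of $h$. On $\D$, the field $h+Z_\pm+N_\pm$ has covariance
\[
-\log|z-z'|+f_\pm(z)+f_\pm(z')-2\bar f_\pm+\|f_\pm\|_\nabla^2+v_\pm=G(x\pm rz,x\pm rz').
\]
So it has the law of $h(x\pm r\,\cdot)$. By \eqref{eq:change} and its reflected version,
\begin{equation}\label{eq:law}
\log L(x\pm r\omega)\overset d=\log L-\gamma Qs+\gamma Z_\pm+\gamma N_\pm .
\end{equation}
Write $w=\log(t/L)+\gamma Qs$. By \eqref{eq:coords}, \eqref{eq:law} and the symmetry of $m$, the small loops contribute $F(t)\,dt/t$ to the image of $\Lambda_\Omega\otimes\PP$ under the quantum duration, where
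\begin{equation}\label{eq:F}
F(t)=\frac12\sum_\pm\int_{s_0}^\infty e^{2s}\int_\Omega\big\langle\one_{\{x\pm r\omega\subset\Omega\}}\,\ph_{v_\pm}(w-\gamma Z_\pm)\big\rangle\,dx\,ds .
\end{equation}

\begin{lem}\label{L:small}
For $t\le1$ we have $|F(t)-J(t)|\le Ct^{-p}$.
\end{lem}

\begin{proof}
The range $s<s_0$ contributes $O(1)$ to $J$, since $k_{x,s}\le Cs^{-1/2}$. As $m$ and the law of $h$ are invariant under $z\mapsto-z$, the rest of $J$ is \eqref{eq:F} with $\ph_v(w)$ in place of $\ph_{v_\pm}(w-\gamma Z_\pm)$. So we must estimate
\[
D_\pm=\ph_{v_\pm}(w-\gamma Z_\pm)-\ph_v(w).
\]
Differentiate \eqref{eq:square} with $q=p$. This shows that, for $v'\ge1$, the partial derivatives of $(v',w')\mapsto\ph_{v'}(w')$ of order at most two are bounded by $Ce^{-pw'+\gamma^2p^2v'/2}$. With $\Theta=t^{-p}e^{-\xi(p)s}$, Taylor's formula then gives
\begin{equation}\label{eq:taylor}
|\ph_v'(w)|\le C\Theta L^p,\qquad
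\big|D_\pm+\gamma Z_\pm\ph'_v(w)\big|\le C\Theta L^p\big(|v_\pm-v|+Z_\pm^2\big)e^{\gamma|Z_\pm|}.
\end{equation}
If $X$ depends only on $h$, H\"older's inequality and \eqref{eq:mean} give $\langle L^p|X|\rangle\le C\|X\|_{L^{1/(1-p)}(\PP)}$. Since $Z_\pm$ is Gaussian, \eqref{eq:first} and \eqref{eq:taylor} imply
\[
\langle|D_\pm|\rangle\le C\Theta\,r\qquad\text{for every }x\in\Omega .
\]

Call $x$ \emph{good} if it is at distance more than $r$ from $\partial\Omega$ and more than $2r$ from the unit circle. The other points of $\Omega$ have area at most $|\Omega_r|+Cr$. If $x$ is good, both indicators in \eqref{eq:F} equal $1$. Moreover, $a$ is then harmonic on $B_{2r}(x)$, with uniformly bounded second derivatives. Hence $\bar f_\pm=0$, and both $f_++f_-$ and its gradient are $O(r^2)$. It follows that
\[
|v_\pm-v|\le Cr^2,\qquad\operatorname{Var}(Z_++Z_-)\le Cr^4 .
\]
Summing over the two signs in \eqref{eq:taylor}, we obtain
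\[
\langle|D_++D_-|\rangle\le C\Theta\,r^2\qquad\text{for good }x .
\]
Altogether,
\[
|F(t)-J(t)|\le C+Ct^{-p}\int_{s_0}^\infty e^{(2-\xi(p))s}\big(e^{-s}|\Omega_{e^{-s}}|+e^{-2s}\big)\,ds .
\]
The integral converges by Assumption \ref{A} and \eqref{eq:p}.
\end{proof}

\subsection{Large loops}

Let $R(t)=\E[\Hb(t)]-F(t)$. By Proposition \ref{P:loop}, $R(t)\,dt/t$ is the contribution of the loops with $s<s_0$. So $R\ge0$ almost everywhere and, by \eqref{eq:coords},
\begin{equation}\label{eq:mass}
\int_0^\infty|R(t)|\frac{dt}t=\Lambda_\Omega(s<s_0)\le C\int_{-\infty}^{s_0}e^{2s}ds<\infty .
\end{equation}

\begin{lem}\label{L:large}
For $t\le1$ we have $|R(t)|\le Ct^{-1/4}$.
\end{lem}

\begin{proof}
Lemmas \ref{L:bulk} and \ref{L:small} give $F(t)\le C/t$ for $t\le1$. Since $\Hb$ is decreasing, \eqref{eq:mass} yields
\begin{equation}\label{eq:apriori}
\E[\Hb(t)]\le\frac1{\log2}\int_{t/2}^t\big(F(u)+R(u)\big)\frac{du}u\le\frac Ct\qquad(t\le1).
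\end{equation}
Set $U(y)=e^yR(e^y)$. We claim that, for $y\le0$ and $0<\delta\le1$,
\begin{equation}\label{eq:third}
\big|U(y+3\delta)-3U(y+2\delta)+3U(y+\delta)-U(y)\big|\le C\delta^3 .
\end{equation}
We check this separately for the two terms of $R$.

For the first term, note that $|(t\partial_t)^3(te^{-\lambda t})|\le Cte^{-\lambda t/2}$ for all $\lambda,t>0$. By (F3), the third difference of $e^y\Hb(e^y)$ is therefore at most $C\delta^3e^y\Hb(e^y/2)$ in absolute value. By \eqref{eq:apriori}, its expectation is $O(\delta^3)$.

For the second term, \eqref{eq:square} with $q=1$ and $t=e^y$ gives
\[
e^y\,\ph_{v_\pm}(w-\gamma Z_\pm)=Le^{\gamma Z_\pm-\gamma Qs+\gamma^2v_\pm/2}\;\ph_{v_\pm}(y-Y_\pm),
\]
where $Y_\pm$ does not depend on $y$. By \eqref{eq:law} and (F1), the prefactor has mean $\E[L(x\pm r\omega)]\le Ce^{-2s}T(\omega)$. Also $\|\ph_{v_\pm}'''\|_\infty\le Cv_\pm^{-2}\le Cs^{-2}$. By \eqref{eq:F}, the third difference of $e^yF(e^y)$ is at most $C\delta^3\int_{s_0}^\infty s^{-2}ds$ in absolute value. This proves \eqref{eq:third}.

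Now let $0<\eta\le1$, and average \eqref{eq:third} over $\delta\in(0,\eta)$. Using \eqref{eq:mass},
\[
|U(y)|\le C\eta^3+\frac C\eta\int_y^{y+3\eta}|U(y')|\,dy'\le C\eta^3+\frac{Ce^y}\eta .
\]
The choice $\eta=e^{y/4}$ gives $|U(y)|\le Ce^{3y/4}$, which is the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:general}]
We have $\E[\Hb(t)]-J(t)=(F(t)-J(t))+R(t)$. This is $O(t^{-p})$ by Lemmas \ref{L:small} and \ref{L:large}, since $p>1/4$.
\end{proof}

\begin{thebibliography}{BGRV16}

\bibitem[AK16]{AK} S. Andres and N. Kajino. Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions. \emph{Probab. Theory Related Fields} 166 (2016), 713--752.

\bibitem[APPS22]{APPS} M. Ang, M. Park, J. Pfeffer and S. Sheffield. Brownian loops and the central charge of a Liouville random surface. \emph{Ann. Probab.} 50 (2022), 1322--1358.

\bibitem[Ber15]{Ber15} N. Berestycki. Diffusion in planar Liouville quantum gravity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 947--964.

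\bibitem[Ber17]{Ber17} N. Berestycki. An elementary approach to Gaussian multiplicative chaos. \emph{Electron. Commun. Probab.} 22 (2017), paper 27.

\bibitem[Ber25]{Ber25} N. Berestycki. On the spectral geometry of Liouville quantum gravity. arXiv:2512.02538.

\bibitem[BGRV16]{BGRV} N. Berestycki, C. Garban, R. Rhodes and V. Vargas. KPZ formula derived from Liouville heat kernel. \emph{J. Lond. Math. Soc.} 94 (2016), 186--208.

\bibitem[BK26]{BK} N. Berestycki and J. Klein. Spectral expansion of LQG heat trace and KPZ scaling. arXiv:2606.26958.

\bibitem[BW23]{BW} N. Berestycki and M. D. Wong. Weyl's law in Liouville quantum gravity. arXiv:2307.05407.

\bibitem[BC86]{BC} J. Brossard and R. Carmona. Can one hear the dimension of a fractal? \emph{Comm. Math. Phys.} 104 (1986), 103--122.

\bibitem[DB08]{DB} F. David and M. Bauer. Another derivation of the geometrical KPZ relations. arXiv:0810.2858.

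\bibitem[DS11]{DS} B. Duplantier and S. Sheffield. Liouville quantum gravity and KPZ. \emph{Invent. Math.} 185 (2011), 333--393.

\bibitem[GRV16]{GRV} C. Garban, R. Rhodes and V. Vargas. Liouville Brownian motion. \emph{Ann. Probab.} 44 (2016), 3076--3110.

\bibitem[Kac66]{Kac} M. Kac. Can one hear the shape of a drum? \emph{Amer. Math. Monthly} 73 (1966), no.~4, part II, 1--23.

\bibitem[LW04]{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields} 128 (2004), 565--588.

\bibitem[LMR15]{LMR} Y. Le Jan, M. B. Marcus and J. Rosen. Permanental fields, loop soups and continuous additive functionals. \emph{Ann. Probab.} 43 (2015), 44--84.

\bibitem[LR14]{LR} Y. Le Jan and J. Rosen. Perturbation of the loop measure. arXiv:1403.5125.

\bibitem[RV11]{RV11} R. Rhodes and V. Vargas. KPZ formula for log-infinitely divisible multifractal random measures. \emph{ESAIM Probab. Stat.} 15 (2011), 358--371.

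\bibitem[RV14]{RV14} R. Rhodes and V. Vargas. Spectral dimension of Liouville quantum gravity. \emph{Ann. Henri Poincar\'e} 15 (2014), 2281--2298.

\end{thebibliography}

\end{document}
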